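# Patterns of extendable choice at inaccessible and singular limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryan-Smith stated that, under GCH, Levy's axiom of extendable choice can be made to fail at exactly the members of any class of regular cardinals that contains its inaccessible limit points. She asked whether failure everywhere below a weakly inaccessible cardinal implies failure at that cardinal. We show that no hypothesis at inaccessible limits is needed, which answers the question negatively. We also show that singular limits impose a restriction missing from the earlier statement. Over $L$, this restriction exactly characterises the possible patterns in a large family of classes, including all countable ones.

## 1. Introduction

The axiom of *extendable choice* $\mathsf{EC}_\alpha$ says that an $\alpha$-sequence of nonempty sets has a choice function whenever all its proper initial segments do. Levy [L] showed that it depends only on $\operatorname{cf}\alpha$, and separated different cofinalities in permutation models. For $M\models\mathsf{ZF}$, put
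$$\operatorname{Fail}(M)=\{\kappa:\ M\models\text{“$\kappa$ is infinite regular and }\neg\mathsf{EC}_\kappa\text{”}\}.$$

The Hartogs number $\aleph(Y)$ is the least ordinal that does not inject into $Y$. The Lindenbaum number $\aleph^*(Y)$ is the least nonzero ordinal onto which $Y$ does not surject. The *spectrum* of $M$ is the class of pairs $(\aleph(Y),\aleph^*(Y))$ for infinite $Y\in M$.

For a class $C$ of infinite regular cardinals, define
$$E(C)=\{\kappa:\kappa\text{ is a regular limit point of }C,\ \kappa\notin C\},$$
$$S(C)=\{\lambda:\lambda\text{ is a singular limit point of }C,\ \lambda^+\notin C\}.$$

### Previous results

The strongest previous statement is Ryan-Smith's [RS, Theorem 4.10], restated in [D]. It says that if GCH holds and $E(C)=\emptyset$, then there is a cofinality-preserving class symmetric extension $M$ with $\operatorname{Fail}(M)=C$ and with spectrum
$$\Sigma(C)=\{(\nu^+,\nu^+):\nu\text{ an infinite cardinal}\}\cup\{(\lambda,\lambda^+):\lambda\text{ a cardinal},\ \operatorname{cf}\lambda\in C\}.$$
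That construction requires $E(C)=\emptyset$ [RS, Proposition 4.11]. Question 4.12 of [RS] asks whether, for weakly inaccessible $\kappa$, the failure of $\mathsf{EC}_\delta$ at all regular $\delta<\kappa$ implies the failure of $\mathsf{EC}_\kappa$.

### New results

Call a class $T$ of ordinals *nowhere stationary* if every ordinal of uncountable cofinality, and $\mathrm{Ord}$ itself, has a club disjoint from $T$. To handle classes we force over a countable transitive model of Gödel–Bernays set theory with global choice (GBC). When $C$ is a set, ZFC suffices.

**Theorem A.** *Assume GCH in $V$. Let $C$ be a class of infinite regular cardinals such that*

(i) *$\operatorname{cf}\lambda\in C$ for every $\lambda\in S(C)$, and*

(ii) *$S(C)$ is nowhere stationary.*

*Then there is a model $M\models\mathsf{ZF}$, lying between $V$ and a cofinality-preserving class-generic extension of $V$, such that:*

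(a) *$\operatorname{Fail}(M)=C$, and each failure is witnessed by a sequence of two-element sets;*

(b) *the pairs of unequal cardinals in the spectrum of $M$ are exactly the $(\lambda,\lambda^+)$ with $\operatorname{cf}\lambda\in C$;*

(c) *if $S(C)=E(C)=\emptyset$, the whole spectrum is $\Sigma(C)$.*

*If $C$ is a set, then $M$ is a symmetric extension of $V$.*

There is no hypothesis on $E(C)$, nor on the successors of its members. Taking $C$ to be the set of regular cardinals below $\kappa$ answers [RS, Question 4.12].

**Corollary 1.** *If GCH holds and $\kappa$ is inaccessible, there is a cofinality-preserving symmetric extension in which $\mathsf{EC}_\delta$ fails for every infinite regular $\delta<\kappa$ and holds for every regular $\delta\ge\kappa$.*

The large cardinal hypothesis is optimal, since a weakly inaccessible cardinal is inaccessible in $L$.

Hypotheses at singular limits cannot be avoided.

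**Theorem B** (ZF)**.** *Suppose every ordinal has the same cofinality as in $L$, and let $C$ be the class of regular cardinals at which extendable choice fails. Let $\lambda$ be a singular limit point of $C$ with $C\cap\lambda\in L$ and $\operatorname{cf}\lambda\notin C$. Then $\lambda^+\in C$. If $\operatorname{cf}\lambda>\omega$, then also some club in $\lambda$ is disjoint from $S(C)$.*

Thus no cofinality-preserving extension of $L$ has the pattern $\{\aleph_n:1\le n<\omega\}$, and **[RS, Theorem 4.10] is false as stated**. Step 2 of its proof uses that the part of the product below a cardinal $\eta^+\notin C$ has size at most $\eta$. This fails when $\eta\in S(C)$. That argument therefore covers at most the case $S(C)=E(C)=\emptyset$, where Theorem A gives the same pattern and spectrum.

Theorem B also shows that (ii) cannot simply be deleted. The set $\{\omega\}\cup\{\aleph_{\alpha+2}:\alpha<\omega_1\}\cup\{\aleph_{\omega_1+1}\}$ satisfies (i) but is not a possible pattern over $L$.

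The two theorems together give an exact characterisation.

**Corollary 2.** *Let $V=L$, and suppose $S(C)$ is nowhere stationary. Then $C=\operatorname{Fail}(M)$ for some cofinality-preserving extension $M\models\mathsf{ZF}$ if and only if every singular limit point $\lambda$ of $C$ has $\operatorname{cf}\lambda\in C$ or $\lambda^+\in C$. In particular, a countable $C$ occurs if and only if $\omega\in C$ or $C$ contains the successors of all its limit points.*

Two matters remain open. We do not classify all patterns with $S(C)$ somewhere stationary. When $S(C)\cup E(C)\neq\emptyset$, we do not determine which diagonal pairs $(\lambda,\lambda)$, with $\lambda$ a limit cardinal and $\operatorname{cf}\lambda\in C$, occur in $M$.

### Method and credit

At most cardinals $\theta\notin C$, we prove $\mathsf{EC}_\theta$ by finding a common bound for $\theta$ many supports. This is the descending distributivity argument of [RS]. At $\kappa\in E(C)$ a new argument is needed. We let *generic* functions serve as supports, and absorb the tail of any other support by altering one of these functions.

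The gauges of §3 are a weak relative of the subadditive colourings studied in [LR]. Theorem B is a choiceless counterpart of the connection between scales and Tukey spectra of directed sets; see [GM, Gi, B, BJ] for that subject.

## 2. Witnesses and the proof of Theorem B

For regular $\kappa$, a *$\kappa$-witness* is a function $\rho:X\to\kappa$ that has unbounded range but is bounded on every well-orderable subset of $X$. The next lemma reformulates observations in [L, RS].

**Lemma 2.1** (ZF)**.**

1. *For regular $\kappa$, $\mathsf{EC}_\kappa$ holds if and only if there is no $\kappa$-witness.*
2. *Suppose $\aleph(Y)=\lambda\ge\omega$ and $\mathsf{EC}_{\operatorname{cf}\lambda}$ holds. Then $\lambda$ is a successor cardinal. If $\lambda$ is regular, then $\aleph^*(Y)=\lambda$.*

*Proof.* (1) Let $\rho$ be a witness. Every proper initial segment of the sequence of sets $\{x:\rho(x)\ge\alpha\}$ has a constant choice function. The range of a full choice function would be a well-orderable set on which $\rho$ is unbounded.

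Conversely, given a counterexample to $\mathsf{EC}_\kappa$, the length function on the set of choice functions for its proper initial segments is a witness.

(2) Suppose $\lambda$ is a limit cardinal. By (1), there is a well-orderable set of injections from ordinals into $Y$ whose lengths are cofinal in $\lambda$. The union of their ranges is well-orderable and has size at least $\lambda$, a contradiction. If $\lambda$ is regular, a surjection $Y\to\lambda$ would be a $\lambda$-witness. ∎

**Proof of Theorem B.** The cardinals are those of $L$. Put $\theta=\operatorname{cf}\lambda$. Fix in $L$ an increasing sequence $\langle\delta_i:i<\theta\rangle$ from $C$, cofinal in $\lambda$, with $\delta_0>\theta^+$.

Every $k\in\prod_{i<\theta}\delta_i$ is pointwise below a constructible member of this product. Indeed, $L[k]$ satisfies ZFC and has the same $\omega_1$ as $L$, so it does not contain $0^\#$. By Jensen's covering theorem [J, Theorem 18.30], the range of $k$ is contained in some $A\in L$ of size at most $\theta^+$. The function $i\mapsto\sup(A\cap\delta_i)+1$ is as required.

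By Collection, there is a set of pairs $(i,\rho)$, with $\rho$ a $\delta_i$-witness, in which every $i<\theta$ occurs. Projection to $i$ is not a $\theta$-witness. So there are an unbounded $I\subseteq\theta$ and a sequence of $\delta_i$-witnesses $\rho_i:X_i\to\delta_i$ for $i\in I$. Let $U$ be the set of partial functions $t$ on $I$ with $t(i)\in X_i$.

For limit $\gamma\le\theta$, let $\lambda_\gamma=\sup_{i<\gamma}\delta_i$. This is a singular limit point of $C$. Let $Z$ be the set of limit $\gamma\le\theta$ with $\lambda_\gamma^+\notin C$.

*Claim. For $\gamma\in Z$ there is a constructible $h^\gamma\in\prod_{i<\gamma}\delta_i$ such that, for every $t\in U$, the set*
$$\{i\in\gamma\cap\operatorname{dom}t:\rho_i(t(i))\ge h^\gamma(i)\}$$
*is bounded in $\gamma$.*

In $L$, the product $\prod_{i<\gamma}\delta_i$ has size $\lambda_\gamma^+$. Any fewer than $\lambda_\gamma$ of its members have an eventual strict upper bound, and by singularity so do any $\lambda_\gamma$ members. Hence $L$ has an eventually increasing cofinal sequence $\langle h_\alpha:\alpha<\lambda_\gamma^+\rangle$ in this product. By the covering argument above, the sequence is cofinal in the true product.

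For $t\in U$, let $r(t)$ be the least $\alpha$ such that $h_\alpha$ eventually exceeds $i\mapsto\rho_i(t(i))$ below $\gamma$, with undefined values read as $0$. If $U'\subseteq U$ is well-orderable, then $\sup_{t\in U'}\rho_i(t(i))<\delta_i$ for each $i$. So $r$ is bounded on $U'$. There is no $\lambda_\gamma^+$-witness, so $r$ is bounded on $U$, say by $\alpha$. Then $h_\alpha$ proves the claim.

Take the $<_L$-least such $h^\gamma$ for each $\gamma\in Z$, and put
$$h(i)=\sup\{h^\gamma(i):\gamma\in Z,\ \gamma>i\}<\delta_i.$$
The set $\{(i,x):i\in I,\ x\in X_i,\ \rho_i(x)\ge h(i)\}$ projects onto $I$. Since there is no $\theta$-witness, some $t\in U$ has unbounded domain and satisfies $\rho_i(t(i))\ge h(i)$ throughout that domain.

By the claim, no member of $Z$ is a limit point of $\operatorname{dom}t$. In particular $\theta\notin Z$, so $\lambda^+\in C$. If $\theta>\omega$, the cardinals $\lambda_\gamma$, for limit points $\gamma<\theta$ of $\operatorname{dom}t$, form a club in $\lambda$ disjoint from $S(C)$. ∎

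## 3. Preparing the ground model

Fix $C$ as in Theorem A, and write $S=S(C)$ and $E=E(C)$.

A forcing is *$\le\theta$-strategically closed* if, in the game of building a descending sequence of length $\theta+1$, the player who moves at even and limit stages has a strategy that always allows her to move. We use the following standard form of Easton's argument [J, proof of Theorem 15.18], in which strategic closure serves in place of closure.

**Fact 3.1.** *Assume GCH. For $\kappa$ in a class of regular cardinals, let $\mathbb Q_\kappa$ have size at most $\kappa$ and be $\le\theta$-strategically closed for every $\theta<\kappa$. Let $\mathbb Q$ be their Easton product.*

*For regular $\theta$, the factor $\mathbb Q_{\le\theta}$ has size at most $\theta$, and $\mathbb Q_{>\theta}$ is $\le\theta$-strategically closed. Every $\theta$-sequence of ground-model elements in the extension is added by $\mathbb Q_{\le\theta}$. The product satisfies the forcing theorem and preserves GBC, GCH and cofinalities.*

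This gives **covering**: every set of ground-model elements of infinite size $\sigma$ is contained in a ground-model set of size $\sigma$. For singular $\sigma$, first cover by a set of size $\sigma^+$ and then use the regularity of $\sigma^+$.

The following lemma is also standard.

**Lemma 3.2.** *Let $\kappa$ be inaccessible and $\mu<\kappa$ regular. Let $Z\subseteq\kappa$ be a stationary set of ordinals of cofinality $\mu$. Suppose $|\mathbb R_0|\le\mu$, $\mathbb R_1$ is $\le\mu$-strategically closed, and $\mathbb R_0\times\mathbb R_1$ keeps $\kappa$ regular. Then this product keeps $Z$ stationary.*

*Proof.* Small forcing preserves stationarity, so consider $\mathbb R_1$. Fix a condition, a strategy, and a name $\dot D$ for a club. Build a continuous chain $\langle N_\xi:\xi<\kappa\rangle$ of elementary submodels of a large $H_\chi$, each of size $<\kappa$ and containing these objects, with $\mu\cup\xi\cup N_\xi^{<\mu}\subseteq N_{\xi+1}$.

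Choose $\alpha\in Z$ with $N_\alpha\cap\kappa=\alpha$. Then $N_\alpha$ is closed under sequences of length $<\mu$. Play below the given condition, keeping all positions of length $<\mu$ in $N_\alpha$, and let the opponent force elements of $\dot D$ cofinally in $\alpha$. The final condition forces $\alpha\in\dot D$. ∎

### Separating the exceptional limit points

First we make $E$ nowhere stationary. Its members are inaccessible, so it can be stationary only in an inaccessible cardinal or in $\mathrm{Ord}$.

For each inaccessible $\kappa$ in which $E$ is stationary, take the forcing of closed bounded subsets of $\kappa$ disjoint from $E$, ordered by end-extension. It is $\le\theta$-strategically closed for $\theta<\kappa$: move above $\theta$, and add the supremum at limit stages. Force with the Easton product of these posets.

If $E$ is a proper class, then also force with the analogous class of closed sets of ordinals disjoint from $E$. By the same closure argument, this adds no sets and preserves GBC. In the resulting model $V_1$, the class $T=S\cup E$ is nowhere stationary.

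**Lemma 3.3.** *In $V_1$ there are ordinals $a_\lambda<\lambda$, for $\lambda\in T$, such that each ordinal lies in only finitely many intervals $(a_\lambda,\lambda)$.*

*Proof.* We prove this for $T\cap\gamma$ by induction on $\gamma$. A successor step adds at most one interval.

At a limit $\gamma$, choose a continuous increasing cofinal sequence $\langle\gamma_i\rangle$ that starts at $0$ and avoids $T$. If $\operatorname{cf}\gamma=\omega$, use successor ordinals. For $\lambda\in T\cap(\gamma_i,\gamma_{i+1})$, take the interval supplied for $T\cap\gamma_{i+1}$ and raise its left endpoint to at least $\gamma_i$. The same step works for $\mathrm{Ord}$, using global choice. ∎

Raising left endpoints preserves this property. We may therefore arrange the following.

- For $\lambda\in S$, put $\mu_\lambda=\operatorname{cf}\lambda\in C$ and assume $a_\lambda\ge\mu_\lambda$. Fix an increasing cofinal sequence $\langle\lambda[i]:i<\mu_\lambda\rangle$ in $\lambda$.
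- For $\kappa\in E$, assume $a_\kappa\in C$ and put $\mu_\kappa=a_\kappa$.

Put $I_\lambda=C\cap(a_\lambda,\lambda)$ for $\lambda\in T$. For each ordinal $\sigma$, only finitely many $\kappa\in E$ satisfy $\mu_\kappa\le\sigma<\kappa$.

### Gauges

Let $\mu<\kappa$ be regular cardinals. For $t:\alpha\to\mu$, let $J(t)$ be the ideal generated by the sets $t^{-1}[i]=\{\xi:t(\xi)<i\}$, for $i<\mu$. The relation $J(s)=J(t)$ is absolute.

A *$(\kappa,\mu)$-gauge* is a sequence of functions $t_\alpha:\alpha\to\mu$, for $\alpha<\kappa$, such that:

- $J(t_\beta{\restriction}\alpha)=J(t_\alpha)$ whenever $\alpha<\beta$;
- the set $Z=\{\alpha<\kappa:\operatorname{cf}\alpha=\mu\text{ and every member of }J(t_\alpha)\text{ is bounded in }\alpha\}$ is stationary.

Its ideal $\mathcal J=\bigcup_{\alpha<\kappa} J(t_\alpha)$ consists of bounded subsets of $\kappa$, contains all singletons, and is closed under unions of fewer than $\mu$ sets. Moreover $\mathcal J\cap\mathcal P(\alpha)=J(t_\alpha)$.

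**Lemma 3.4.** *There is an extension $W$ of $V_1$, by a product as in Fact 3.1, with a $(\kappa,\mu_\kappa)$-gauge for every $\kappa\in E$.*

*Proof.* Fix $\kappa\in E$ and write $\mu=\mu_\kappa$. Preorder ${}^{<\kappa}\mu$ by
$$s\le t\iff \operatorname{dom}t\le\operatorname{dom}s\ \text{ and }\ J(s{\restriction}\operatorname{dom}t)=J(t).$$
Suppose $s\le t$ and $i<\mu$. Then $s$ is equivalent to the end-extension of $t$ that takes the value $\max(s(\xi),i)$ at each new point $\xi$. A player can therefore keep her own moves end-extending and take unions at limits. This gives the required strategic closure.

Given a generic filter, let $t_\alpha$ be the restriction to $\alpha$ of some sufficiently long member. These functions satisfy the first gauge condition.

For the second, take a condition $s_0$ and a name $\dot D$ for a club. Build an end-extending sequence $\langle s_i:i\le\mu\rangle$, taking unions at limits. Choose $s_{i+1}$ to force some particular ordinal in $[\operatorname{dom}s_i,\operatorname{dom}s_{i+1})$ into $\dot D$, and to have all its new values at least $i$. Then $s_\mu^{-1}[i]\subseteq\operatorname{dom}s_i$ for all $i<\mu$. So $s_\mu$ forces $\operatorname{dom}s_\mu\in\dot D\cap Z$.

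Now take the Easton product over $E$. The factor at $\kappa$ adds no sequences of length $<\kappa$. After forcing with it, Lemma 3.2 applies to the factors below $\kappa$. The factors above $\kappa$ add no further subsets of $\kappa$. So each $Z$ remains stationary. ∎

Fix these gauges in $W$, with notation $t^\kappa_\alpha$, $Z_\kappa$ and $\mathcal J_\kappa$.

## 4. The model

### The forcing

Over $W$, we add

- functions $c_{\delta,\xi}:\delta\to2$, for $\delta\in C$ and $\xi<\delta$;
- functions $b_{\kappa,i}\in\prod_{\delta\in I_\kappa}\delta$, for $\kappa\in E$ and $i<\mu_\kappa$.

Regard these as a single function $g$, where $g(\delta,\xi,\zeta)=c_{\delta,\xi}(\zeta)$ and $g(\kappa,i,\delta)=b_{\kappa,i}(\delta)$. This is unambiguous because $C\cap E=\emptyset$.

For $\eta\in C\cup E$, the factor $\mathbb Q_\eta$ consists of the approximations of size $<\eta$ to the part of $g$ with first coordinate $\eta$. Force with the Easton product. Fact 3.1 applies, and each $Z_\kappa$ is stationary in $W[g]$ by Lemma 3.2.

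### Supports

In $W$, let $\mathcal I$ be the class of sets $A\subseteq C$ such that

- $A\cap\kappa$ is bounded in $\kappa$ for every inaccessible $\kappa$, and
- $A\cap I_\kappa\in\mathcal J_\kappa$ for every $\kappa\in E$.

This ideal contains all finite subsets of $C$. Let $P$ be the class of functions $f\in W$ with $f(\delta)<\delta$ for $\delta\in C$, whose support $\{\delta:f(\delta)\ne0\}$ lies in $\mathcal I$. We identify such functions with their restrictions to their supports. The class $P$ is ordered pointwise and is closed under restrictions and pointwise maxima $f\vee h$. By GCH,
$$|\{f{\restriction}(\nu+1):f\in P\}|\le\nu\quad\text{for regular }\nu.\tag{1}$$

For $f\in P$, define its *closure* $p=\operatorname{cl}^g(f)$ by recursion on $\delta\in C$. Say that $\delta$ is *blocked* if $\delta\in I_\lambda$ and $\delta\ge\lambda[p(\mu_\lambda)]$ for some $\lambda\in S$. If $\delta$ is blocked, put $p(\delta)=0$. Otherwise put
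$$p(\delta)=\sup\big(\{f(\delta)\}\cup\{b_{\kappa,i}(\delta):\kappa\in E,\ \delta\in I_\kappa,\ i<p(\mu_\kappa)\}\big).$$

Only finitely many $\kappa$ contribute, and each has $\mu_\kappa<\delta$. So $p(\delta)<\delta$. The support of $p$ is a set: it lies in the set obtained from $\operatorname{supp}f$ by adding, $\omega$ times, every $I_\kappa$ whose $\mu_\kappa$ is already present.

We will repeatedly use the following feature of the recursion.

> **Monotonicity.** The value $p(\delta)$ is a nondecreasing function of $f(\delta)$, of $p{\restriction}\delta$, and of the values $b_{\kappa,i}(\delta)$.

Let $x^g_f$ be the restriction of $g$ that consists of the functions $c_{\delta,\xi}$ with $\xi<p(\delta)$ and the functions $b_{\kappa,i}$ with $i<p(\mu_\kappa)$. It contains every value of $g$ consulted by the recursion. We omit the superscript when it is the original generic $g$.

### Variants of the generic

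Call a set *small* if it is a union of finitely many points $(\delta,\xi,\zeta)$ with $\delta\in C$, and finitely many sets $\{\kappa\}\times\{i\}\times A$ with $\kappa\in E$, $i<\mu_\kappa$, $A\subseteq I_\kappa$ and $A\in\mathcal I$. By density, $g{\restriction}\Delta\in W$ for every small $\Delta$.

Write $g'\sim g$ if $g'$ is a function of the same kind as $g$ that agrees with $g$ outside a small set $\Delta$, and $g'{\restriction}\Delta\in W$. Swapping the values $g(w)$ and $g'(w)$ at each $w\in\Delta$ is an automorphism of the forcing, defined in $W$. Thus $g'$ is generic and $W[g']=W[g]$. The relation $\sim$ is an equivalence relation on generics.

**Lemma 4.1.** *Let $g',g''\sim g$ and $f,h\in P$.*

1. *If $x_f\subseteq g'$, then $x_f^{g'}=x_f$.*
2. *If $\operatorname{cl}^{g'}(f)\le\operatorname{cl}^{g''}(h)$, then $x^{g'}_f$ is definable from $x^{g''}_h$ and a parameter in $W$.*
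3. *There is $u\in P$ with $\operatorname{cl}^{g'}(f)\le\operatorname{cl}(u)$.*
4. *For $\xi<\delta\in C$, there is $u\in P$, supported in $\delta+1$, with $\operatorname{cl}(u)(\delta)>\xi$.*

*Proof.* (1) The two recursions consult the same values.

(2) Take a small $\Delta$ outside which $g'$ and $g''$ agree. Overwrite $x_h^{g''}$, on its domain, by $g'{\restriction}\Delta\in W$. The result contains $x_f^{g'}$. Running the recursion for $f$, up to a bound on the support of its closure, recovers $x_f^{g'}$. This uses only a set of parameters from $W$.

(3) Join $f$ with the finitely many functions $b'_{\kappa,i}{\restriction}A$ that specify the changes to the $b$'s. These functions belong to $P$. The inequality follows by induction on $\delta$.

(4) Use induction on $\delta$. For each of the finitely many $\lambda\in S$ with $\delta\in I_\lambda$, choose $i$ with $\delta<\lambda[i]$. By induction choose $u_\lambda$, supported in $\mu_\lambda+1$, with $\operatorname{cl}(u_\lambda)(\mu_\lambda)>i$. Join the $u_\lambda$ with the function whose only nonzero value is $\xi+1$ at $\delta$. For this join, $\delta$ is not blocked. ∎

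### Definition of $M$

Put
$$\mathcal X=\{x^{g'}_f:g'\sim g,\ f\in P\},\qquad \mathfrak A=(W[g],\in,W,\mathcal X).$$
Replacing $g$ by $g'\sim g$ does not change $\mathfrak A$. The forcing theorem therefore gives the following principle.

> **Symmetry.** If $v\in W$ and $\mathfrak A\models\varphi(v,x_f,x_h)$, there is a condition $q\subseteq g$ such that $\mathfrak A\models\varphi(v,x^{g'}_f,x^{g'}_h)$ whenever $q\subseteq g'\sim g$.

For $x\in\mathcal X$, let $\mathrm{OD}_x$ be the class of sets definable in $\mathfrak A$ from $x$ and a parameter in $W$. By reflection, "$y\in\mathrm{OD}_x$" is definable in $\mathfrak A$. A definition is given by a *code* in $W$, consisting of a rank, a formula and a parameter.

By Lemma 4.1(2,3), $\bigcup_{x\in\mathcal X}\mathrm{OD}_x$ is the directed union of the classes $\mathrm{OD}_{x_f}$. Let $M$ consist of the sets that lie hereditarily in this union.

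Then $W\cup\mathcal X\subseteq M$. Every subset of $M$ definable in $\mathfrak A$ from parameters in $M$ belongs to $M$. In particular, $M$ is transitive, almost universal and closed under the Gödel operations. So $M\models\mathsf{ZF}$ by [J, Theorem 13.9]. The models $V\subseteq M\subseteq W[g]$ have the same cardinals and cofinalities.

If $C$ is a set, all the forcings used are sets. Write $W=V[H]$. Then $M$ is the class of sets hereditarily definable in $V[H][g]$ from elements of $V$ and of the transitive closure of $\{H,\mathcal X\}$. By Grigorieff's characterisation [Gr], a class of this form is a symmetric extension of $V$.

For $Y\in M$, write $Y_x=Y\cap\mathrm{OD}_x$ and $Y_f=Y_{x_f}$.

**Lemma 4.2.** *Each $Y_x$ belongs to $M$ and is well-orderable there. Every subset of $Y$ that is well-orderable in $M$ is contained in some $Y_f$. If $\operatorname{cl}(f)\le\operatorname{cl}(h)$, then $Y_f\subseteq Y_h$.*

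*Proof.* Well-order a sufficiently large set of codes in $W$, and order $Y_x$ by least codes. An enumeration in $M$ of a subset of $Y$ lies in some $\mathrm{OD}_{x_f}$, and hence so do all its values. The last assertion follows from Lemma 4.1(2). ∎

## 5. Bounding supports

Work in $W[g]$.

**Lemma 5.1.** *Let $\theta$ be regular, and let $\langle f_\alpha:\alpha<\theta\rangle$ be a sequence in $P$.*

1. *If $\theta\notin C$, there is $u\in P$ such that $f_\alpha\le u$ above $\theta$ for $\theta$ many $\alpha$.*
2. *If $\theta\notin C\cup E$, there is $h\in P$ with $\operatorname{cl}(f_\alpha)\le\operatorname{cl}(h)$ for $\theta$ many $\alpha$.*
3. *If $\theta=\nu^+$, there is $h\in P$ with $f_\alpha\le h$ for at least $\nu$ many $\alpha$.*

*Proof.* The set $K=\{\kappa\in E:\mu_\kappa<\theta<\kappa\}$ is finite. For $\kappa\in K$, all the sets $\operatorname{supp}f_\alpha\cap I_\kappa$ lie below a single $\beta<\kappa$. Each is then contained in one of the $\mu_\kappa$ sets $(t^\kappa_\beta)^{-1}[i]$. Pass to a subsequence of length $\theta$ so that, for fixed $A_\kappa\in\mathcal J_\kappa$, every $f_\alpha$ lies in
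$$R=\{f\in P:\operatorname{supp}f\cap I_\kappa\subseteq A_\kappa\text{ for all }\kappa\in K\}.$$
This is a class of $W$.

For an infinite cardinal $\sigma$, call an ordinal $\gamma>\sigma$ *suitable for $\sigma$* if every $\kappa\in E$ with $\mu_\kappa\le\sigma$ and $\kappa>\gamma$ belongs to $K$. We first prove:

> $(\star)$ If $\gamma$ is suitable for $\sigma$ and $F\subseteq R$ has size at most $\sigma$, then some $u\in R$ vanishes below $\gamma$ and bounds every member of $F$ at all coordinates $\ge\gamma$.

By covering, enlarge $F$ to a subset of $R$ that lies in $W$ and has size at most $\sigma$. Let $u$ be its pointwise supremum at coordinates $\delta\ge\gamma$, and zero elsewhere. Since $\gamma>\sigma$, we have $u(\delta)<\delta$, and $\operatorname{supp}u$ is bounded below every inaccessible.

Now let $\kappa\in E$. If $\kappa\le\gamma$, then $u$ vanishes on $I_\kappa$. If $\kappa\in K$, then $\operatorname{supp}u\cap I_\kappa\subseteq A_\kappa$. Otherwise $\mu_\kappa>\sigma$, so $\mathcal J_\kappa$ is closed in $W$ under unions of $\sigma$ sets. Thus $u\in R$, proving $(\star)$.

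(1) No $\mu_\kappa$ equals $\theta$, since $\mu_\kappa\in C$. So $\theta+1$ is suitable for $\theta$, and $(\star)$ applies.

(2) We claim that $\operatorname{cl}(f){\restriction}\theta$ takes fewer than $\theta$ values as $f$ ranges over $P$. This is trivial if $C\cap\theta=\emptyset$. Otherwise put $\eta=\sup(C\cap\theta)$. Since $\theta\notin C\cup E$, we have $\eta<\theta$.

For every $\gamma$, the restriction $\operatorname{cl}(f){\restriction}\gamma$ depends only on $f{\restriction}\gamma$. So equation (1) proves the claim if $\eta$ is regular or $\eta^+<\theta$. In the remaining case, $\eta$ is singular and $\eta^+=\theta$, so $\eta\in S$. For each $f$, a tail of $C\cap\eta$ is then blocked. Equation (1), applied below $\eta$, leaves at most $\eta$ possibilities. This proves the claim.

Take $u$ from part (1). Among the indices for which it works, choose $\theta$ many with the same $\operatorname{cl}(f_\alpha){\restriction}\theta$, and let $\alpha_0$ be one of them. By monotonicity and induction on the coordinate, $h=f_{\alpha_0}\vee u$ works.

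(3) Suppose first that $\nu$ is regular. By equation (1), we can choose $\nu$ indices with the same restriction $f_\alpha{\restriction}\theta$. Apply $(\star)$ with $\sigma=\nu$ and $\gamma=\theta$, and join the result with this common restriction.

Suppose now that $\nu$ is singular. There are at most $\nu$ pairs $(\gamma,f{\restriction}\gamma)$ with $\gamma<\nu$ and $f\in P$. Hence at most $\nu$ indices $\alpha$ have some restriction $f_\alpha{\restriction}\gamma$, $\gamma<\nu$, that is shared by at most $\nu$ indices. So the sequence has a term $f^*$ such that, for every $\gamma<\nu$, there are $\theta$ indices $\alpha$ with $f_\alpha{\restriction}\gamma=f^*{\restriction}\gamma$.

Every infinite cardinal $\sigma<\nu$ has a suitable ordinal below $\nu$. Indeed, only finitely many $\kappa\in E$ satisfy $\mu_\kappa\le\sigma<\kappa$, and those that are not below $\nu$ belong to $K$.

Let $\langle\nu_k:k<\operatorname{cf}\nu\rangle$ be infinite cardinals cofinal in $\nu$. Choose $\gamma<\nu$ suitable for $\operatorname{cf}\nu$, and $\gamma_k\in[\gamma,\nu)$ suitable for $\nu_k$. Choose a set $B_k$ of $\nu_k$ indices $\alpha$ with $f_\alpha{\restriction}\gamma_k=f^*{\restriction}\gamma_k$.

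By $(\star)$, some $u_k\in R$ bounds the $f_\alpha$, $\alpha\in B_k$, from $\gamma_k$ on. By $(\star)$ again, some $u\in R$ bounds all the $u_k$ from $\gamma$ on. Then $f^*\vee u$ bounds $f_\alpha$ for every $\alpha\in\bigcup_kB_k$, a set of size $\nu$. ∎

## 6. Proof of Theorem A

All choices and cardinality estimates below are made in $W[g]$. Hartogs and Lindenbaum numbers are computed in $M$.

### Step 1. $\mathsf{EC}_\theta$ holds for regular $\theta\notin C\cup E$

Let $\rho:Y\to\theta$ in $M$ have unbounded range. For $\alpha<\theta$, choose $f_\alpha$ with $\sup\rho[Y_{f_\alpha}]\ge\alpha$. Take $h$ from Lemma 5.1(2). By Lemma 4.2, $\rho$ is unbounded on the well-orderable set $Y_h$. So $M$ has no $\theta$-witness.

### Step 2. $\mathsf{EC}_\kappa$ holds for $\kappa\in E$

Suppose $\rho:Y\to\kappa$ is a witness in $M$, and fix $f_*$ with $\rho\in\mathrm{OD}_{x_{f_*}}$. Define
$$r(x)=\sup\rho[Y_x]<\kappa\qquad(x\in\mathcal X).$$
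The function $r$ is definable in $\mathfrak A$ from $x_{f_*}$ and a parameter in $W$. If $x\in\mathrm{OD}_{x'}$, then $r(x)\le r(x')$. Put $\mu=\mu_\kappa$ and $j=\operatorname{cl}(f_*)(\mu)$.

*Reduction to $I_\kappa$.* For $\beta<\kappa$, choose $f_\beta$ with $r(x_{f_\beta})\ge\beta$. Apply Lemma 5.1(1) above $\kappa$, and equation (1) to the coordinates $\le\mu$. This gives $d\in P$ that vanishes on $I_\kappa$ and bounds $\kappa$ many $f_\beta$ outside $I_\kappa$. By Lemma 4.1(4), we may enlarge $d$ at coordinates $\le\mu$ so that $\operatorname{cl}(d)(\mu)>j$.

Let $P_\kappa=\{e\in P:\operatorname{supp}e\subseteq I_\kappa\}$. Then
$$\{r(x_{d\vee e}):e\in P_\kappa\}\text{ is unbounded in }\kappa.\tag{2}$$

*Each value is decided below $\kappa$.* Call $g'\sim g$ a *$\beta$-variant* if it differs from $g$ only in values $b_{\kappa,j}(\delta)$ with $\delta\ge\beta$. By the choice of $j$, the function $b_{\kappa,j}$ is not part of $x_{f_*}$. So Lemma 4.1(1) gives $x^{g'}_{f_*}=x_{f_*}$ for every such variant.

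For $e\in P_\kappa$, apply Symmetry to the statement that specifies the value of $r(x_{d\vee e})$. The resulting condition mentions fewer than $\kappa$ values of $b_{\kappa,j}$. Hence there is $\beta(e)<\kappa$ such that
$$r(x^{g'}_{d\vee e})<\beta(e)\quad\text{for every $\beta(e)$-variant }g'.\tag{3}$$

For each $\gamma<\kappa$, fewer than $\kappa$ members of $P_\kappa$ are supported in $\gamma$. So there is a club of $\alpha<\kappa$ such that $\beta(e)<\alpha$ whenever $\operatorname{supp}e$ is a bounded subset of $\alpha$. Choose such an $\alpha$ in the stationary set $Z_\kappa$.

*Absorbing the tail.* By (2), choose $e\in P_\kappa$ with $r(x_{d\vee e})\ge\alpha$. Put $e^-=e{\restriction}\alpha$. Its support lies in $\mathcal J_\kappa\cap\mathcal P(\alpha)=J(t^\kappa_\alpha)$, and is therefore bounded in $\alpha$. Thus $\beta(e^-)<\alpha$.

Obtain $g'$ from $g$ by setting
$$b'_{\kappa,j}(\delta)=\max(b_{\kappa,j}(\delta),e(\delta))\qquad(\delta\in\operatorname{supp}e\setminus\alpha).$$
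The changes take place on a small set, and the function giving the new values lies in $W$. So $g'$ is a $\beta(e^-)$-variant.

We claim that
$$\operatorname{cl}^g(d\vee e)\le\operatorname{cl}^{g'}(d\vee e^-).$$
Suppose this holds below $\delta$. If $\delta$ is blocked on the left, there is nothing to prove. Otherwise it is unblocked on both sides. Each term of the left supremum is at most the corresponding term on the right, except possibly $e(\delta)$ when $\delta\in\operatorname{supp}e\setminus\alpha$. In that case $e(\delta)\le b'_{\kappa,j}(\delta)$. The latter term occurs on the right, because $\delta\in I_\kappa$ and both closures exceed $j$ at $\mu$. This proves the claim.

By Lemma 4.1(2) and (3),
$$\alpha\le r(x_{d\vee e})\le r(x^{g'}_{d\vee e^-})<\beta(e^-)<\alpha.$$
This is a contradiction.

### Step 3. $\mathsf{EC}_\delta$ fails for $\delta\in C$

For $\xi<\delta$, let $O_\xi$ be the set of finite modifications of $c_{\delta,\xi}$. By Lemma 4.1(4),
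$$O_\xi=\{x(\delta,\xi,\cdot):x\in\mathcal X,\ (\delta,\xi,0)\in\operatorname{dom}x\}.$$
The relation "differ at an even number of places" splits $O_\xi$ into two classes. Let $T_\xi$ be the set of these two classes. Then $\langle T_\xi:\xi<\delta\rangle\in M$. We claim that
$$T_\xi\cap\mathrm{OD}_{x_f}\neq\emptyset\iff\xi<\operatorname{cl}(f)(\delta).\tag{4}$$

If $\xi<\operatorname{cl}(f)(\delta)$, the class of $c_{\delta,\xi}$ is definable from $x_f$, uniformly in $\xi$.

Suppose instead that $\xi\ge\operatorname{cl}(f)(\delta)$ and that one of the classes, and hence both, lies in $\mathrm{OD}_{x_f}$. Fix a code that defines the class of $c_{\delta,\xi}$ from $x_f$, and take $h$ with $\operatorname{cl}(h)(\delta)>\xi$. Apply Symmetry to the statement that $x_h(\delta,\xi,\cdot)$ belongs to the set defined from $x_f$ by this code.

Flip one value of $c_{\delta,\xi}$ outside the resulting condition. This changes neither $x_f$ nor any closure, but it moves $x_h(\delta,\xi,\cdot)$ into the other class. This contradiction proves (4).

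By the uniform definition above and Lemma 4.1(4), every proper initial segment of $\langle T_\xi\rangle$ has a choice function in $M$. By (4), the whole sequence has none. Steps 1–3 prove (a).

### Step 4. The unequal pairs

First we show that $\aleph^*(Y)\le\aleph(Y)^+$ for infinite $Y\in M$. Let $\nu$ be infinite and let $\pi:Y\to\nu^+$ be a surjection in $M$. Choose $f_\alpha$ with $\alpha\in\pi[Y_{f_\alpha}]$ for each $\alpha<\nu^+$. By Lemma 5.1(3), some $Y_h$ has size at least $\nu$. So $\aleph(Y)>\nu$, as required.

Successor cardinals are regular in $M$. By (a) and Lemma 2.1(2), every unequal pair in the spectrum therefore has the form $(\lambda,\lambda^+)$ with $\operatorname{cf}\lambda\in C$.

Conversely, let $\lambda$ be a cardinal with $\operatorname{cf}\lambda=\delta\in C$. Take nonzero ordinals $\langle\lambda_\xi:\xi<\delta\rangle$ increasing to $\lambda$. Following the lifting construction of [RS, §5], put
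$$Y=\bigcup_{\xi<\delta}\{\xi\}\times T_\xi\times\lambda_\xi.$$
Each $\lambda_\xi$ injects into $Y$, while (4) gives $|Y_f|<\lambda$ for every $f$. So $\aleph(Y)=\lambda$. Projection to the last coordinate maps $Y$ onto $\lambda$, so $\aleph^*(Y)=\lambda^+$. This proves (b).

### Step 5. The diagonal pairs when $S=E=\emptyset$

The pair $(\nu^+,\nu^+)$ is realised by $\nu$. It remains to show that if $\aleph(Y)=\lambda$ is a limit cardinal, then $Y$ surjects onto $\lambda$ in $M$.

Here $\operatorname{cl}(f)=f$, and $\mathcal X$ consists of the finite modifications of the $x_f$. Consequently $f\mapsto Y_f$ is definable in $\mathfrak A$ from $Y$.

Suppose $\lambda$ is regular. Choose a set $F\subseteq P$, well-ordered in $W$, with $Y=\bigcup_{f\in F}Y_f$. Send each $y\in Y$ to the least $f\in F$ with $y\in Y_f$. This map lies in $M$, and its fibres have size $<\lambda$. Since $|Y|\ge\lambda$ in $W[g]$, its well-orderable range has size at least $\lambda$.

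Suppose $\theta=\operatorname{cf}\lambda<\lambda$. Choose $f_k$, for $k<\theta$, with $\sup_k|Y_{f_k}|=\lambda$. Since $E=\emptyset$, $(\star)$ gives $u\in P$ that vanishes at coordinates $\le\theta$ and bounds every $f_k$ above $\theta$.

Let $\mathcal X'$ consist of those $x\in\mathcal X$ whose part with first coordinate $>\theta$ equals $x_u$. Then $\mathcal X'\in M$, and $|\mathcal X'|\le\theta$ by equation (1). It contains every $x_{f_k\vee u}$, so $Y'=\bigcup_{x\in\mathcal X'}Y_x$ has size at least $\lambda$.

Well-order a sufficiently large set of codes in $W$. Send each $y\in Y'$ to the least code that defines $y$ from some member of $\mathcal X'$. This map lies in $M$ and has fibres of size at most $\theta$. Its well-orderable range again has size at least $\lambda$.

In both cases $Y$ surjects onto $\lambda$ in $M$. This proves (c) and completes the proof of Theorem A. ∎
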